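\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\aver#1{{\left<{#1}\right>}}
\newcommand{\Tb}{\overline{T}}

\begin{document}

\title{Exact first-passage statistics between arbitrary sites of recursive networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate first-passage quantities on finitely ramified recursive networks for arbitrary positions of the source and of the targets. For undirected networks with scale-invariant conductances, we show that every moment of the first-passage time between two sites is a product of fixed finite matrices selected by the addresses of these sites. With several targets, splitting probabilities and moments are ratios of such products. Scale invariance cannot be dropped: no such formula exists on the anisotropic Sierpinski gasket. On the isotropic gasket we obtain the global mean first-passage time of every target, the best and worst targets, and the fluctuations from one target to another. For all fully symmetric recursive networks, we give a necessary and sufficient condition on the address of the target for the first-passage time to be asymptotically exponential. The non-decimable Barab\'asi-Ravasz-Vicsek network is also solved for arbitrary sources and targets.
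\end{abstract}

\maketitle

The time a random walker needs to find a target controls the kinetics of many transport-limited processes \cite{Redner}. In complex media it depends on the starting point \cite{Condamin,GCK,Baravi} and also on the position of the target \cite{Hwang,Chun}. Recursive networks are among the few models in which these effects can be computed exactly \cite{Kozak,Haynes}. In particular, Meyer, Agliari, B\'enichou and Voituriez \cite{Meyer} expressed the mean first-passage time (MFPT) and the splitting probabilities from any source as products of a few small matrices. Their explicit formulas require targets at the outer corners of a symmetric network, and they do not go beyond the first moment.

Later work has relaxed these restrictions one at a time, for particular networks. Generating functions and variances are known on the $(u,v)$-flowers when the target is a main hub \cite{PengAgliari}. The MFPT averaged over sources is known for any target on several families of trees \cite{PengXu,Peng}, and for four types of target on a hierarchical scale-free graph \cite{Yang}. Two-point resistances, and hence mean commute times, have been calculated on the gasket and the flowers \cite{Jiang,Shangguan}. For a general target, the available description of the distribution rests mainly on scaling arguments \cite{GCK,Hwang,Baravi} and on heat-kernel estimates \cite{HK,Neroli}.

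Here we let the source and the targets be arbitrary sites, and we study three observables:
\begin{itemize}
\item the generating function of the first-passage time (FPT), which we obtain in a number of operations proportional to the generation $n$, without symmetry or detailed balance;
\item the splitting probabilities and the moments of all orders, for which we extend the matrix products of Ref.~\cite{Meyer} to all positions of the targets;
\item the law of the FPT on large symmetric networks, for which we determine exactly which targets obey the universal non-compact form proposed in Ref.~\cite{GCK}.
\end{itemize}
Our starting point is a known tool, the level-by-level expansion of the Green function. It is due to Kigami \cite{Kigami,KSS} and was extended to the resolvent of continuous fractals by Ionescu \emph{et al.} \cite{Ionescu}; see Ref.~\cite{Kron} for symmetric self-similar graphs. We rederive the discrete version that we need. The new results are its consequences for the moments, for the averages over targets and for the limit law, together with the limits of the method.

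Section \ref{general} develops the method and applies it to the Sierpinski gasket. Section \ref{law} treats the limit law on a class that contains the gasket, the T-graph, the flowers and the Song-Havlin-Makse networks. Section \ref{hier} deals with non-decimable hierarchical graphs. Three longer calculations on the gasket are placed in the Appendices.

\section{The general method and its application to the Sierpinski gasket}\label{general}

\subsection{Definitions}

\paragraph*{Recursive networks.} A pattern consists of a finite set $V_1$, a proper subset $V_0$ of $b\ge2$ \emph{corners}, and $p$ injective maps $f_i:V_0\to V_1$ whose images cover $V_1$. The initiator $\Gamma_0$ is a weighted graph on $V_0$. To build $\Gamma_n$, take $p$ copies of $\Gamma_{n-1}$, multiply the weights of copy $i$ by $c_i>0$, and glue its corner $a$ at $f_i(a)$. Weights of superposed links add up, and the corners of $\Gamma_n$ are the points of $V_0$. We assume that all $\Gamma_n$ are connected. For the gasket $b=p=3$, $c_i=1$, $f_i(i)=i$, and $f_i(a)$ is the midpoint of $i$ and $a$.

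\paragraph*{Levels and addresses.} A sequence $(i_1,\dots,i_l)$ selects a subunit of level $l$, which is a copy of $\Gamma_{n-l}$. The corners of these subunits form a set ${\cal L}_l$, and we say that a site has level $k$ if it first appears in ${\cal L}_k$. An \emph{address} $(i_1,\dots,i_n;a)$ designates the corner $a$ of a subunit of level $n$. A site may have several addresses, and any of them can be used.

\paragraph*{Transport process.} The walker jumps from $x$ to $x'$ with probability $W(x,x')/\kappa(x)$, where $W$ is the matrix of weights and $\kappa(x)=\sum_{x'}W(x,x')>0$. We set
\begin{equation}
D={\rm diag}(\kappa),\qquad L(s)=(1+s)D-W,\qquad L=L(0),\qquad m=\sum_x\kappa(x),\qquad \pi=\kappa/m .
\end{equation}
A subscript on $L$, $\kappa$ or $m$ indicates a generation other than $n$. The FPT is denoted by $t$, and its mean by $T(x\to y)$. The global MFPT (GMFPT) is $\Tb(y)=\sum_x\pi(x)T(x\to y)$, with $T(y\to y)=0$.

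\subsection{Generating functions}

Let $A$ be a set of targets and $y\in A$. Let $F_y(x)$ be the expectation of $(1+s)^{-t}$, restricted to the trajectories from $x$ that enter $A$ at $y$. The backward equation states that $L(s)F_y=0$ outside $A$, with $F_y(x)=\delta_{xy}$ on $A$. For $s>0$ the matrix $L(s)$ is strictly diagonally dominant, so its principal blocks and their Schur complements are invertible. With $G_s=L(s)^{-1}$ and $G_s^A$ its restriction to $A\times A$, the solution is
\begin{equation}\label{F}
F_y(x)=\sum_{y'\in A}G_s(x,y')\,(G_s^A)^{-1}(y',y).
\end{equation}

We compute $G_s$ by Gaussian elimination. Let $S_h$ be the $b\times b$ matrix left by eliminating all sites of $\Gamma_h$ except its corners, so that $S_0=L_0(s)$. Since subunits share only corners, eliminating their interiors leaves on $V_1$ the matrix
\begin{equation}
K_h=\sum_i c_iP_i^{T}S_{h-1}P_i,\qquad (P_i)_{av}=\delta_{f_i(a),v}.
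\end{equation}
Let $g_h$ be the inverse of the block of $K_h$ on $V_1\setminus V_0$, completed by zeros, and let $J$ be the matrix of the inclusion $V_0\subset V_1$. Define
\begin{equation}
H_h=(1-g_hK_h)J,\qquad H'_h=J^T(1-K_hg_h),\qquad S_h=J^TK_hH_h .
\end{equation}
A system $K_h\phi=f$ is then equivalent to
\begin{equation}\label{elim}
S_h\,\phi|_{V_0}=H'_hf,\qquad \phi=H_h\,\phi|_{V_0}+g_hf .
\end{equation}

Now take two sites $x=(i_1,\dots,i_n;a)$ and $y=(j_1,\dots,j_n;a')$. Let ${\cal C}^{(l)}$ be the $b\times b$ block of $G_s$ between the corners of the subunits $(i_1,\dots,i_l)$ and $(j_1,\dots,j_l)$. We pass from ${\cal L}_{l-1}$ to ${\cal L}_l$ by performing the elimination (\ref{elim}) in every subunit of level $l-1$. The term in $g_h$ only connects sites of the same subunit, and it is divided by the weight factor of that subunit. With $h=n-l+1$, this gives
\begin{equation}\label{rec}
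{\cal C}^{(l)}=P_{i_l}\left[H_h\,{\cal C}^{(l-1)}H'_h+\chi^{(l-1)}g_h\right]P_{j_l}^T,\qquad
\chi^{(l)}=\frac{\delta_{i_lj_l}}{c_{i_l}}\,\chi^{(l-1)} .
\end{equation}
The recursion starts from ${\cal C}^{(0)}=S_n^{-1}$ and $\chi^{(0)}=1$, and it ends with $G_s(x,y)={\cal C}^{(n)}_{aa'}$. For each $s$, Eqs.~(\ref{F}) and (\ref{rec}) therefore give the exact generating function in $O(n|A|^2+|A|^3)$ arithmetic operations. The weights may be directed.

\subsection{Splitting probabilities and moments}\label{moments}

From now on the weights are symmetric. We also assume \emph{scale invariance}: at $s=0$,
\begin{equation}\label{SI}
S_1=S_0/\rho
\end{equation}
for some $\rho>0$. This is automatic when $b=2$, whatever the pattern and the $c_i$, because all Laplacians on two sites are proportional. It holds for all the decimable networks of Ref.~\cite{Meyer} (see Section \ref{law}).

\paragraph*{Green function.} At $s=0$, Eq.~(\ref{SI}) gives $S_h=\rho^{-h}L_0$, $H_h=(H'_h)^T=H_1$ and $g_h=\rho^{h-1}g_1$. We write ${\cal M}_i=P_iH_1$, which are the matrices of Ref.~\cite{Meyer}, and $g_{ij}=P_ig_1P_j^T$. We replace $S_n^{-1}$ by the pseudo-inverse $\rho^nL_0^+$ and take a factor $\rho^{n-l}$ out of ${\cal C}^{(l)}$. Equation (\ref{rec}) becomes
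\begin{equation}\label{rec0}
{\cal C}^{(l)}=\rho\,{\cal M}_{i_l}{\cal C}^{(l-1)}{\cal M}_{j_l}^T+\chi^{(l-1)}g_{i_lj_l},\qquad {\cal C}^{(0)}=L_0^+ .
\end{equation}
It defines a symmetric kernel $G(x,y)={\cal C}^{(n)}_{aa'}$. The rows of $H_1$ sum to one, so the elimination (\ref{elim}) conserves $\sum f$. Consequently
\begin{equation}\label{inv}
LGf=f\qquad\text{whenever}\quad\sum_xf(x)=0 .
\end{equation}
Let $u_l(x)$ be row $a$ of ${\cal M}_{i_n}\cdots{\cal M}_{i_{l+1}}$. It lists the splitting probabilities from $x$ to the corners of its subunit of level $l$. The solution of Eq.~(\ref{rec0}) reads
\begin{equation}\label{G}
G(x,y)=\rho^nu_0(x)L_0^+u_0(y)^T+\sum_{l=1}^n\chi^{(l-1)}\rho^{n-l}\,u_l(x)\,g_{i_lj_l}\,u_l(y)^T .
\end{equation}
The sum over $l$ alone corresponds to ${\cal C}^{(0)}=0$. It is the Green function $G^D$ with absorbing corners.

\paragraph*{Matrix products.} We say that a function of several addresses is a \emph{matrix product} if, for all $n$, it equals
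\begin{equation}\label{MP}
\langle{\bf a}|\,{\cal N}_{{\bf i}_n}\cdots{\cal N}_{{\bf i}_1}|0\rangle .
\end{equation}
Here ${\bf i}_l$ collects the $l$th letters of the addresses, ${\bf a}$ collects their final corners, and the finite matrices and vectors do not depend on $n$. The pair $({\cal C},\chi)$ obeys a linear recursion with coefficients independent of $n$ and $l$, so $G$ is a matrix product of size $b^2+1$. For a chain this is the tensor representation of the inverse Laplacian of Ref.~\cite{Kazeev}.

We use three closure rules, which are standard for rational series \cite{BR}.
\begin{itemize}
\item A sum of matrix products is a matrix product, by taking direct sums.
\item A product of matrix products is a matrix product, by taking Kronecker products. Two addresses may also be set equal.
\item If $\Phi$ is a matrix product, so is $\sum_w\kappa(w)\Phi(w,\dots)$. Indeed $\kappa(w)$ is the sum of $c_{i_1}\cdots c_{i_n}\kappa_0(a)$ over the addresses of $w$. It is therefore enough to replace the matrices by $\sum_ic_i{\cal N}_{i,\dots}$ and the row vectors by $\sum_a\kappa_0(a)\langle a,\dots|$.
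\end{itemize}

\paragraph*{Moments.} Expand $F_y=\sum_{q\ge0}(-s)^q\mu_q$. Then $\mu_0$ is the splitting probability, and $\mu_q$ is the expectation of $t(t+1)\cdots(t+q-1)/q!$ restricted to the trajectories that end at $y$. Ordinary moments are fixed linear combinations of the $\mu_q$. Outside $A$ the backward equation gives $L\mu_q=f$, with $f=0$ for $q=0$ and $f=\kappa\mu_{q-1}$ for $q\ge1$. On $A$ one has $\mu_q(x)=\delta_{q0}\delta_{xy}$. By Eq.~(\ref{inv}), the solution is
\begin{equation}\label{mu}
\mu_q(x)=\sum_wG(x,w)f(w)+\sum_{y'\in A}G(x,y')\,\eta_{y'}+\eta_0,
\end{equation}
where the $\eta$'s are fixed by the values on $A$ and by $\sum_{y'}\eta_{y'}=-\sum_wf(w)$. The determinant of this linear system is
\begin{equation}
\Delta=\det\begin{pmatrix}G^A&{\bf 1}\\{\bf 1}^T&0\end{pmatrix}.
\end{equation}
It does not vanish. A solution of the homogeneous system gives a function $G\eta+\eta_0$ which is harmonic outside $A$ and zero on $A$, hence zero everywhere. Applying $L$ gives $\eta_{y'}=0$, and then $\eta_0=0$.

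By Cramer's rule, $\Delta\,\mu_q$ is linear in $f$ and is built from $f$ and $G$ by the three operations above. Induction on $q$ yields our main result: \emph{for any fixed number of targets and any $q\ge0$, both $\Delta$ and $\Delta^{q+1}\mu_q$ are matrix products in the addresses of the source and of the targets.} For one target $\Delta=-1$, so that \emph{every moment of the FPT between two arbitrary sites has the form (\ref{MP})}. The derivation constructs the matrices, whose size depends on $q$ and $|A|$ but not on $n$.

With several targets a denominator is unavoidable. On the chain $\{0,\dots,2^n\}$, for which $b=p=2$, the probability to reach $2^n-1$ before $0$ from site $1$ is $1/(2^n-1)$. Each of these three sites has an address made of one repeated letter, so Eq.~(\ref{MP}) would give this sequence a rational generating function. Its generating function has in fact infinitely many poles.

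\subsection{MFPT}

For one target and $q=1$ we have $f=\kappa$. With $e(x)=\sum_wG(x,w)\kappa(w)$ and $\bar e=\sum_x\pi(x)e(x)$, Eq.~(\ref{mu}) takes the familiar form
\begin{equation}\label{T}
T(x\to y)=m\,[G(y,y)-G(x,y)]+e(x)-e(y),\qquad \Tb(y)=m\,G(y,y)-2e(y)+\bar e .
\end{equation}

We now specialize to the gasket, where $\rho=5/3$, $m=6\times3^n$ and $uL_0^+u'^T=(u\cdot u'-1/3)/3$. On the three midpoints, $g_1$ has diagonal entries $3/10$ and off-diagonal entries $1/10$. For a given address, let $\sigma_l$ and $\delta_l$ be the sum and the difference of the two components of $u_l$ other than component $i_l$. Then $u_{l-1}=u_l{\cal M}_{i_l}$ has the components
\begin{equation}\label{u}
1-\frac{3\sigma_l}5\quad\text{at } i_l,\qquad \frac{3\sigma_l\pm\delta_l}{10}\quad\text{at the other two corners}.
\end{equation}

To obtain $e$, we sum Eq.~(\ref{G}) against $\kappa$. The first term vanishes by symmetry. In term $l$, each midpoint collects a weight $4\times3^{n-l}$, and the corresponding rows of $g_1$ sum to $1/2$. Since $\sigma_l$ has stationary mean $2/3$,
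\begin{equation}
e=2\sum_{l=1}^n5^{n-l}\sigma_l,\qquad \bar e=\frac{5^n-1}3 .
\end{equation}
To obtain $G(y,y)$, we introduce $w_l=1-|u_l|^2$, for which $w_n=0$ and
\begin{equation}\label{w}
w_l=2\sigma_l-\frac{3\sigma_l^2+\delta_l^2}2,\qquad w_{l-1}=\frac{6\sigma_l}5-\frac{27\sigma_l^2+\delta_l^2}{50}.
\end{equation}
These relations give
\begin{equation}
u_l\,g_{i_li_l}u_l^T=\frac{2\sigma_l^2+\delta_l^2}{10}=\frac{\rho\,w_{l-1}-w_l}3-\frac{\delta_l^2}{18}.
\end{equation}
The terms in $w$ telescope in Eq.~(\ref{G}), leaving $mG(y,y)=\frac43\,5^n-\sum_l5^{n-l}3^{l-1}\delta_l^2$. The GMFPT of an arbitrary target is thus
\begin{equation}\label{GM}
\Tb(y)=\frac{5^{n+1}-1}3-\sum_{l=1}^n5^{n-l}\left(3^{l-1}\delta_l^2+4\sigma_l\right).
\end{equation}

\paragraph*{Example 1.} Take $n=4$ and $y=(2,0,1,2;1)$, the site used as a source in Ref.~\cite{Meyer}. Equation (\ref{u}) gives
\[
u_3=\frac{(1,2,2)}5,\quad u_2=\frac{(4,16,5)}{25},\quad u_1=\frac{(62,37,26)}{125},\quad u_0=\frac{(161,136,328)}{625},
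\]
so that $e(y)=248$ and $mG(y,y)=2500/3-1208/25$. If $x$ is the corner $0$, then $mG(x,y)=322-1250/3$. We recover the value $T(y\to x)=1176$ of Ref.~\cite{Meyer}, and we find $T(x\to y)=15792/25$ in the opposite direction. If $x$ is the midpoint of corners $0$ and $2$, then $e(x)=250$, $mG(x,y)=847-1250/3$ and $T(x\to y)=8917/25$.

\paragraph*{Example 2: best and worst targets.} For every $n\ge1$ and every site $y$,
\begin{equation}\label{ext}
\frac{2\times5^n-1}3\le\Tb(y)\le\frac{5^{n+1}-1}3 .
\end{equation}
The upper bound is read from Eq.~(\ref{GM}). It is reached only if all the $\sigma_l$ vanish, that is at the three corners. The lower bound is proved in Appendix \ref{best}. It is reached exactly at the three sites of level $1$.

\subsection{Averages}

The closure rules allow us to sum over the target as well as over the source, with stationary weights.

Uniform weights can be used too. For each $v\in V_1$, select one pair $(i,a)$ with $f_i(a)=v$. Every site has exactly one address that uses selected pairs from its own level onwards. The indicator $I^{(n)}_a$ of these addresses obeys an affine recursion starting from $I^{(0)}_a=1$. Namely, $I_a^{(l)}=0$ if $(i_l,a)$ is not selected. Otherwise, with $v=f_{i_l}(a)$, it equals $I^{(l-1)}_v$ if $v\in V_0$ and $1$ if $v\notin V_0$. This indicator is therefore a matrix product, as is the indicator of any class of addresses recognized by a finite automaton.

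It follows that any polynomial in the single-target moments, summed over such a class of source-target pairs, is a matrix element of the $n$th power of a fixed matrix. Beyond the first few generations it is then exactly a finite combination of terms $n^j\gamma^n$. Closed forms of the kind found case by case for the GMFPT \cite{Kozak,Haynes,Meyer} thus exist at all orders, on every network that satisfies Eq.~(\ref{SI}).

\paragraph*{Case of a random target on the gasket.} Let the source and the target be drawn independently from $\pi$. The mean of $\Tb$ is Kemeny's constant, which follows from the eigenvalues of the walk. Its variance also involves the eigenvectors. Appendix \ref{fluct} gives the linear recursion that determines it for all $n$, and the limits
\begin{equation}\label{var}
\frac{\aver{\Tb}}{5^n}\to\frac{14}{15},\qquad
\frac{{\rm Var}\,\Tb}{25^n}\to\frac{10337}{274725},\qquad
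\frac{\aver{t^2}}{\aver{t}^2}\to\frac{278957}{119658}\simeq2.33 .
\end{equation}
The GMFPT therefore fluctuates by about $21\%$ from one target to another, however large the network.

\subsection{Conclusion}

The matrix-product structure found in Ref.~\cite{Meyer} does not depend on special targets, on the order of the moment or on the equivalence of the corners. Hypothesis (\ref{SI}), on the other hand, cannot be removed. Appendix \ref{aniso} shows that on a gasket with three arbitrary positive link weights, the MFPT is a matrix product if and only if these weights are equal. In the anisotropic case one has to use the level-dependent recursion (\ref{rec}).

\section{The limit law on symmetric networks}\label{law}

We now consider \emph{fully symmetric} networks: $\Gamma_0$ is complete with unit weights, $c_i=1$, and for each $n$ every permutation of the corners extends to an automorphism of $\Gamma_n$. Then $S_1$ is invariant under permutations, so that Eq.~(\ref{SI}) holds. Each corner belongs to the same number $d$ of subunits of level $1$. For the networks of Ref.~\cite{Meyer}, with their parameters named as in that reference, one has:
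\begin{center}
\begin{tabular}{lccc}
\hline
network&$p$&$\rho$&$d$\\ \hline
Sierpinski gasket&$3$&$5/3$&$1$\\
T-graph&$3$&$2$&$1$\\
$(u,v)$-flower&$u+v$&$\quad uv/(u+v)\quad$&$2$\\
Song-Havlin-Makse $(m,x)\quad$&$2m+x$&$3/x$&$m$\\ \hline
\end{tabular}
\end{center}
Let $\tau=(p\rho)^n$ be the crossing time. To each target we associate the number
\begin{equation}\label{nu}
\nu(y)=\rho^{-n}G^D(y,y)=\sum_{l=1}^n\rho^{-l}\,u_l(y)\,g_{j_lj_l}\,u_l(y)^T ,
\end{equation}
which is computed directly from its address. We will show that it controls both the GMFPT and the shape of the distribution. Below, $c$ and $C$ are positive constants that depend only on the pattern, and $\asymp$ means equality up to such constants. The number of sites is $N\asymp p^n$.

\subsection{Exit time}

We first note that
\begin{equation}\label{ineq}
1/\rho<d<p .
\end{equation}
Indeed ${\rm tr}\,S_1=m_0/\rho$ is smaller than the total connectivity $dm_0$ of the corners of $\Gamma_1$, because elimination subtracts a nonzero positive semidefinite matrix. Moreover $dm_0<m_1=pm_0$, because $V_1\ne V_0$.

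By symmetry, the stationary average of a function harmonic away from the corners is the mean of its corner values. The first term of Eq.~(\ref{G}) therefore does not contribute to $e$, which is the mean time $e_n=G^D\kappa$ to reach the corners. For the same reason, eliminating the sites outside ${\cal L}_k$ turns $Le_n=\kappa$ into $\rho^{k-n}L_ke_n=p^{n-k}\kappa_k$, away from the corners. Hence $e_n=(p\rho)^{n-k}e_k$ on ${\cal L}_k$. Inside a subunit of level $k$, $e_n$ is the harmonic interpolation of these values plus $e_{n-k}$. Taking $k=1$, iterating and using $p\rho>1$, we get
\begin{equation}\label{ebound}
c\,\tau\le\bar e_n\le\max e_n\le C\tau .
\end{equation}

We also need a lower bound on the variance of $e_n$. In $\Gamma_k$, consider the mean of $e_k$ over the corners of each subunit of level $k$. These $p^k$ numbers have average $\bar e_k\ge c(p\rho)^k$. On the other hand, summing $L_ke_k=\kappa_k$ over the non-corner sites shows that $\sum_xW(a,x)e_k(x)\le m_k$ for each corner $a$. Since $a$ belongs to $d^k$ subunits of level $k$, one of the numbers is at most $m_0(p/d)^k$. By Eq.~(\ref{ineq}), we can therefore fix a $k$ for which the numbers are not all equal. For $n\ge k$, the stationary averages of $e_n$ over the subunits of level $k$ are these same numbers, multiplied by $(p\rho)^{n-k}$ and shifted by $\bar e_{n-k}$. As $\pi$ is the uniform mixture of the stationary measures of the subunits,
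\begin{equation}\label{vare}
{\rm Var}_\pi\,e_n\ge c\,\tau^2 .
\end{equation}

\subsection{GMFPT of an arbitrary target}

Let $\lambda_1\le\lambda_2\le\dots$ be the nonzero eigenvalues of $D^{-1}L$, with eigenvectors $\psi_j$ orthonormal for $\pi$. We define
\begin{equation}
Z_s(x,y)=\sum_j\frac{\psi_j(x)\psi_j(y)}{\lambda_j+s}=m\,G_s(x,y)-\frac1s,\qquad
\Theta(y)=\sum_j\frac{\psi_j(y)^2}{\lambda_j^2}.
\end{equation}
The kernel $Z_0$ inverts $D^{-1}L$ on functions of zero mean. Equations (\ref{inv}), (\ref{G}) and (\ref{ebound}) then give, uniformly in $x$ and $y$,
\begin{equation}\label{Z}
Z_0(x,y)=mG(x,y)-e(x)-e(y)+\bar e=mG^D(x,y)+O(\tau).
\end{equation}
In these terms $\Tb(y)=Z_0(y,y)$ and $T(x\to y)=Z_0(y,y)-Z_0(x,y)$. Let ${\cal Z}$ be the operator with matrix $Z_0(x,y)\pi(y)$. Since $G^D\ge0$ and $G^D\kappa=e$, its norm on bounded functions satisfies
\begin{equation}\label{gap}
1/\lambda_1\le\|{\cal Z}\|_\infty\le C\tau .
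\end{equation}

Next, $\Theta(y)$ is the variance of $T(x\to y)$ when $x$ is drawn from $\pi$. Choose a subunit of level $1$ that does not contain $y$ in its interior. On this subunit $T(\cdot\to y)$ is a harmonic function plus $e_{n-1}$. Averaging over the automorphisms of the subunit that permute its corners makes the harmonic part constant, leaves $e_{n-1}$ unchanged, and cannot increase the variance. Therefore $\Theta\ge p^{-1}{\rm Var}_\pi\,e_{n-1}$. For large $n$, Eqs.~(\ref{vare}) and (\ref{gap}) yield
\begin{equation}\label{low}
\Theta(y)\ge c\,\tau^2,\qquad \Tb(y)\ge\lambda_1\Theta(y)\ge c\,\tau .
\end{equation}
The finitely many remaining generations only affect $c$. Since $\Tb=m_0\tau\nu+O(\tau)$ by Eq.~(\ref{Z}), we conclude that for every target
\begin{equation}\label{scal}
\Tb(y)\asymp\tau\,[1+\nu(y)] .
\end{equation}

\subsection{Distribution of the FPT}

For one target, Eq.~(\ref{F}) and its stationary average read
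\begin{equation}\label{FZ}
F_y(x)=\frac{1+sZ_s(x,y)}{1+sZ_s(y,y)},\qquad \sum_x\pi(x)F_y(x)=\frac1{1+sZ_s(y,y)} .
\end{equation}
As a function of $x$,
\[
Z_0-Z_s=s\left[1-s(D^{-1}L+s)^{-1}\right]{\cal Z}\,Z_0(\cdot,y).
\]
The matrix $s(D^{-1}L+s)^{-1}$ is stochastic. Moreover $|Z_0(x,y)|\le C\,\Tb(y)$, because $G^D(x,y)\le G^D(y,y)$. Hence $|Z_0-Z_s|\le Cs\tau\Tb(y)$. We set $s=\theta/\Tb(y)$ and $\Pi=T(x\to y)/\Tb(y)$. Using $0\le F_y\le1$ and Eq.~(\ref{scal}), we obtain for all sources, all targets and all $\theta>0$
\begin{equation}\label{upper}
\left|F_y(x)-\left(1-\Pi+\frac{\Pi}{1+\theta}\right)\right|\le\frac{C\,\theta^2}{1+\nu(y)} .
\end{equation}
For the converse take $\theta=1$. Equations (\ref{gap})--(\ref{scal}) give
\[
sZ_s(y,y)=1-s^2\sum_j\frac{\psi_j(y)^2}{\lambda_j(\lambda_j+s)}\le1-\frac{s^2\Theta}{1+s/\lambda_1}\le1-\frac c{(1+\nu)^2},
\]
and therefore
\begin{equation}\label{lower}
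\sum_x\pi(x)F_y(x)\ge\frac12+\frac c{[1+\nu(y)]^2}.
\end{equation}
The unit exponential law would give the value $1/2$ in the limit.

Consider any sequence of targets $y_n\in\Gamma_n$. Since $\Tb\to\infty$, $F_y$ is asymptotically the Laplace transform of $t/\Tb$, and the continuity theorem applies. Equations (\ref{upper}) and (\ref{lower}) show that \emph{for a stationary source, $t/\Tb(y_n)$ converges to the unit exponential law if and only if $\nu(y_n)\to\infty$}. In that case, for any sequence of sources along which $\Pi$ converges, $z=t/\Tb$ has the limit distribution
\begin{equation}\label{univ}
(1-\Pi)\,\delta(z)+\Pi\,e^{-z}.
\end{equation}
This is the form proposed in Ref.~\cite{GCK} for non-compact exploration. That $\lambda_1\Tb\to\infty$ is sufficient for a stationary source is a general fact about reversible chains \cite{AB}. What is added here is the converse, the uniformity in the source, and a criterion that can be read from the address.

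\subsection{Examples}

For a target of level $k\ge1$, the terms $l>k$ of Eq.~(\ref{nu}) vanish, the term $l=k$ is $\asymp\rho^{-k}$, and each term is at most $C\rho^{-l}$. For a corner $\nu=0$. In all cases $\kappa(y)\asymp d^{n-k}$.

\paragraph*{Case $\rho>1$.} The number $\nu$ is bounded. All targets have $\Tb\asymp\tau$, and no sequence of targets has an exponential law.

\paragraph*{Case $\rho<1$.} Here $1+\nu\asymp\rho^{-k}$, so that
\begin{equation}
\Tb(y)\asymp N\,\kappa(y)^{\ln\rho/\ln d}.
\end{equation}
Together with the previous case, this proves for every target of these networks the scalings predicted by Hwang, Lee and Kahng \cite{Hwang}. The law is exponential if and only if $k\to\infty$, that is if and only if $\kappa(y)/\max\kappa\to0$. The largest hubs therefore violate Eq.~(\ref{univ}), although exploration is non-compact.

\paragraph*{Case $\rho=1$.} The connectivity no longer determines the behavior. On the $(2,2)$-flower, let $\xi(y)$ be the probability to reach the second corner before the first, and let $\|\cdot\|$ be the distance to the nearest integer. The matrix $g_1$ is diagonal, with entries $1/2$ on the two new sites. The component of $u_l$ on the corner of level $l$ is $2\|2^{l-1}\xi\|$, so that
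\begin{equation}
\nu(y)=2\sum_{l=0}^{n-1}\|2^l\xi\|^2 .
\end{equation}
If $\xi=2^{-n}$, then $\nu<2/3$, $\Tb\asymp N$ and the law is not exponential. If $\xi=[1-(-2)^{-n}]/3$, then $\nu=2n/9+O(1)$, $\Tb\asymp N\ln N$ and the law is exponential. Both targets have connectivity $2$.

\section{A separate construction for hierarchical graphs}\label{hier}

\subsection{Labeling and blocks}

In the network of Ref.~\cite{BRV} the copies are joined by a growing number of links, and Section \ref{general} does not apply directly. The sites of generation $n$ are the words of $n$ letters in $\{0,1,2\}$. For each word $w$ of length $n-k$, with $1\le k\le n$, the site $w0^k$ is linked to the $2^k$ sites $wv$ with $v\in\{1,2\}^k$. The root is $R=0^n$, and $m=4(3^n-2^n)$. Reference \cite{Meyer} gives the MFPT to the root and, from certain sources, to its neighbors.

When $w$ is empty or ends with $0$, we call the set of sites $wv0^j$, with $v\in\{1,2\}^{k-j}$ and $0\le j\le k$, a \emph{block} of order $k$. We view it as a binary genealogy in which $wv0^j$ has height $j$. The leaves are the \emph{rims} and the top is the \emph{head}. Each site of height $j\ge1$ is linked to the $2^j$ rims that descend from it.

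Every link lies in exactly one block, and every site other than $R$ is a non-head member of exactly one block. If its height there is $j$, it is also the head of one block of each order $1,\dots,j-1$. The root is the head of one block of each order $1,\dots,n$. The blocks are thus arranged in a tree, and a walker going from $x$ to $R$ must cross a fixed sequence of them, leaving each one through its head.

\subsection{Generating functions}

Let $S_k$ now denote the contribution to the diagonal of $L(s)$ at the head of a block of order $k$, once the block and everything attached below it have been eliminated. A non-head site of height $j\ge1$ has the effective diagonal entry $2^j/\epsilon_j$, where
\begin{equation}
\epsilon_j=\Big(1+s+2^{-j}\sum_{i=1}^{j-1}S_i\Big)^{-1},\qquad \epsilon_0=1 .
\end{equation}
Let $E_j$ be the operator that averages over rims with the same ancestor of height $j$. We make the head absorbing and eliminate the heights $1,\dots,k-1$. This leaves on the rims the matrix $(1+s)k-\sum_{j=1}^{k-1}\epsilon_jE_j$. Since $E_iE_j=E_{\max(i,j)}$, its inverse is
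\begin{equation}
\sum_{j=0}^{k-1}\left(\Lambda_{k,j}^{-1}-\Lambda_{k,j-1}^{-1}\right)E_j,\qquad
\Lambda_{k,j}=(1+s)k-\sum_{i=1}^j\epsilon_i,\qquad\Lambda_{k,-1}^{-1}=0 .
\end{equation}
Applying it to a constant vector closes the recursion:
\begin{equation}
S_k=2^k\left(1+s-\Lambda_{k,k-1}^{-1}\right).
\end{equation}
It also shows that the FPT from height $j$ to the head has the generating function $\epsilon_j/\Lambda_{k,k-1}$.

Take two non-head sites of the block, with heights $j_x,j_y$ and with lowest common ancestor at height $j_*$. Undoing the elimination gives the Green function with an absorbing head,
\begin{equation}\label{gam}
\gamma(x,y)=\delta_{xy}(1-\delta_{j_x0})\frac{\epsilon_{j_x}}{2^{j_x}}
+\epsilon_{j_x}\epsilon_{j_y}\sum_{\substack{0\le j<k\\ \hat\jmath\ge j_*}}\frac{\Lambda_{k,j}^{-1}-\Lambda_{k,j-1}^{-1}}{2^{\hat\jmath}},\qquad \hat\jmath=\max(j,j_x,j_y).
\end{equation}
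Finally we perform the elimination (\ref{elim}) block by block. For two arbitrary sites,
\begin{equation}\label{Gh}
G_s(x,y)=\frac{\phi(x,R)\,\phi(y,R)}{S_1+\dots+S_n}+\sum_{\rm blocks}\phi(x,x')\,\gamma(x',y')\,\phi(y,y').
\end{equation}
The sum runs over the blocks crossed on the way to $R$ both from $x$ and from $y$, and $x',y'$ are the points of entry. The factor $\phi(x,x')$ is the product of the $\epsilon_j/\Lambda_{k,k-1}$ over the blocks crossed between $x$ and $x'$. Equations (\ref{F}) and (\ref{Gh}) give the generating function for any source and any set of targets.

\subsection{MFPT between arbitrary sites}

At $s=0$ we have $S_k=0$, $\epsilon_j=1$, $\Lambda_{k,j}=k-j$ and $\phi=1$. The sum $G=\sum_{\rm blocks}\gamma(x',y')$ is the Green function with an absorbing root. It satisfies Eq.~(\ref{inv}), so that Eqs.~(\ref{mu}) and (\ref{T}) hold, and $e(x)$ is the MFPT to the root. The latter is known \cite{Agliari,Meyer}: each block of order $k$ that is crossed contributes $\frac83(\frac32)^k-3$, plus $\frac43(\frac32)^j-1$ if it is entered at a height $j\ge1$.

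For two distinct rims of any block of order $k$, however far from the root, this gives
\begin{equation}
T(x\to y)=4(3^n-2^n)\left[\frac1k+\sum_{j=1}^{j_*-1}\frac{2^{-j}}{(k-j)(k-j+1)}\right].
\end{equation}
For $n=4$, the rims $0111$ and $1111$ have $\gamma(y,y)=13/24$ and $19/48$. Their MFPTs from the root are $809/6$ and $1109/12$, as in Ref.~\cite{Meyer}. The minor hub $1110$, which is not treated there as a target, has $\gamma(y,y)=37/48$ and $T(R\to y)=2267/12$.

\section{Conclusions}

We have removed the restrictions on the targets and on the order of the moment from the exact theory of first passage on recursive networks. The generating function is obtained in a number of steps proportional to the generation, for arbitrary weights and also on a non-decimable hierarchical graph. Under scale invariance, all moments reduce to products of fixed matrices, and single-target moments have closed-form averages. The anisotropic gasket shows that this last reduction can fail without scale invariance.

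On fully symmetric networks, a single function of the address of the target fixes the order of the GMFPT and decides whether the universal law (\ref{univ}) holds. This law fails at the largest hubs of non-compact networks. In the marginal case it can hold for one site and fail for another of the same connectivity. We have not classified the non-exponential limit laws, and the method does not cover lattices such as the Sierpinski carpet.

\appendix

\section{The best target on the gasket}\label{best}

Define $\alpha_n=\beta_n=0$ and
\begin{equation}\label{ab}
5\alpha_{l-1}=3\alpha_l+\delta_l^2,\qquad 5\beta_{l-1}=\beta_l+4\sigma_l .
\end{equation}
Equation (\ref{GM}) becomes $\Tb=(5^{n+1}-1)/3-5^n(\alpha_0+\beta_0)$. We must show that $\alpha_0+\beta_0\le1$.

\paragraph*{A constraint on the splitting probabilities.} Each component of $u_l$ is at least half the smaller of the other two. This is clear for the unit vector $u_n$. In Eq.~(\ref{u}), $|\delta_l|\le\sigma_l\le1$ implies that the first component is the largest and that the other two differ by a factor of at most $2$. Applying the property to component $i_l$ gives $1-\sigma_l\ge(\sigma_l-|\delta_l|)/4$, that is
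\begin{equation}\label{con}
5\sigma_l-4\le|\delta_l|\le\sigma_l .
\end{equation}

\paragraph*{Induction.} We claim that $3\alpha_l\le w_l$ and $\beta_l\le\frac43w_l$. Both hold at $l=n$. If they hold at $l$, Eqs.~(\ref{w}) and (\ref{ab}) give
\[
w_{l-1}-3\alpha_{l-1}\ge\frac{9\sigma_l^2-8\delta_l^2}{25},\qquad
\frac43w_{l-1}-\beta_{l-1}\ge\frac4{75}\left(5\sigma_l-6\sigma_l^2+2\delta_l^2\right).
\]
The first right-hand side is nonnegative, and so is the second when $\sigma_l\le4/5$. When $\sigma_l\ge4/5$, Eq.~(\ref{con}) bounds the last bracket from below by $44\sigma_l^2-75\sigma_l+32$. This is positive, since its discriminant is $-7$.

\paragraph*{Last step.} We now have
\[
5(\alpha_0+\beta_0)\le\delta_1^2+4\sigma_1+\frac73w_1=\frac{52\sigma_1-21\sigma_1^2-\delta_1^2}6 .
\]
For $\sigma_1\le4/5$ this is at most $352/75<5$. For $\sigma_1\ge4/5$, Eq.~(\ref{con}) bounds it by $5-\frac{23}3(1-\sigma_1)^2$. Hence $\alpha_0+\beta_0\le1$. Equality requires $\sigma_1=|\delta_1|=1$, which means that $y$ has level $1$. Such a site does have $\alpha_0=1/5$ and $\beta_0=4/5$.

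\section{Fluctuations over the target on the gasket}\label{fluct}

\paragraph*{Variance of the GMFPT.} Under $\pi$ the letters of the address are independent and uniform. Let $\zeta=X+iY=\sum_au_l(a)e^{2\pi ia/3}$. The triple $(\zeta,\alpha_l,\beta_l)$ is independent of $i_l$, and its law is invariant when a symmetry of the triangle acts on $\zeta$. To average an invariant quantity at level $l-1$ we may therefore set $i_l=0$. With a prime denoting level $l-1$,
\[
\sigma=\tfrac23(1-X),\qquad\delta^2=\tfrac43Y^2,\qquad 5\zeta'=2+3X+iY .
\]
Define $r_2=\aver{|\zeta|^2}$, $r_3=\aver{{\rm Re}\,\zeta^3}$, $r_4=\aver{|\zeta|^4}$, $P=\aver{\alpha|\zeta|^2}$ and $Q=\aver{\beta|\zeta|^2}$. Symmetry gives
\[
\aver X=0,\quad\aver{X^2}=\aver{Y^2}=\frac{r_2}2,\quad\aver{X^3}=-\aver{XY^2}=\frac{r_3}4,\quad
\aver{X^4}=\aver{Y^4}=3\aver{X^2Y^2}=\frac{3r_4}8,
\]
and similar relations with a factor $\alpha$ or $\beta$ inserted. Expanding, we obtain the closed system
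\begin{align*}
25\,r_2'&=5r_2+4, & 125\,P'&=15P+12\aver\alpha+\tfrac83r_2-4r_3+2r_4,\\
125\,r_3'&=9r_3+24r_2+8, & 125\,Q'&=5Q+4\aver\beta+\tfrac83(4-r_2-2r_3),\\
625\,r_4'&=33r_4+48r_3+112r_2+16, & 25\aver{\alpha^2}'&=9\aver{\alpha^2}+4P+\tfrac23r_4,\\
5\aver\alpha'&=3\aver\alpha+\tfrac23r_2, & 25\aver{\alpha\beta}'&=3\aver{\alpha\beta}+8\aver\alpha+\tfrac23Q+\tfrac89(2r_2+r_3),\\
5\aver\beta'&=\aver\beta+\tfrac83, & 25\aver{\beta^2}'&=\aver{\beta^2}+\tfrac{16}3\aver\beta+\tfrac{32}9(2+r_2).
\end{align*}
It starts from $r_2=r_3=r_4=1$ with all other quantities zero, and $n$ iterations give the exact averages on $\Gamma_n$. The system is triangular with diagonal coefficients between $0$ and $1$. It therefore converges to its fixed point,
\begin{gather*}
r_2=\frac15,\quad r_3=\frac{16}{145},\quad r_4=\frac{396}{5365},\quad\aver\alpha=\frac1{15},\quad\aver\beta=\frac23,\\
P=\frac{8366}{885225},\quad Q=\frac{664}{6525},\quad\aver{\alpha^2}=\frac{166}{30525},\quad
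\aver{\alpha\beta}=\frac{356}{7425},\quad\aver{\beta^2}=\frac{64}{135}.
\end{gather*}
The mean and the variance of $\alpha+\beta$ give the first two limits in Eq.~(\ref{var}).

\paragraph*{Second moment of the FPT.} Expanding the second relation of Eq.~(\ref{FZ}) to order $s^2$ and averaging over $y$, we find
\begin{equation}\label{second}
\tfrac12\aver{t(t+1)}=\aver{\Tb^2}+\sum_j\lambda_j^{-2}.
\end{equation}
The spectrum is known from spectral decimation with the map $\lambda\mapsto\lambda(5-4\lambda)$ \cite{Bajorin}. The eigenvalue $3/2$ has multiplicity $(3^n+3)/2$. The other nonzero eigenvalues are the $k$-fold preimages of $3/4$ and of $5/4$, for $0\le k<n$, with multiplicities $(3^{n-k-1}+3)/2$ and $(3^{n-k-1}-1)/2$ respectively.

Over the two preimages of $z$ one has $\sum\lambda^{-1}=5/z$ and $\sum\lambda^{-2}=25/z^2-8/z$. Over the $k$-fold preimages, $\sum\lambda^{-2}=25^k/z^2-2(25^k-5^k)/(5z)$. Thus
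\[
25^{-n}\sum_j\lambda_j^{-2}\to\sum_{i\ge0}25^{-i-1}\left[\frac{28}{45}(3^i+3)+\frac4{25}(3^i-1)\right]=\frac8{75}.
\]
Inserting this in Eq.~(\ref{second}) gives the third limit in Eq.~(\ref{var}).

\section{The anisotropic gasket}\label{aniso}

Give the three links of $\Gamma_0$ positive weights that are not all equal, and keep $c_i=1$. We show that the MFPT is not a matrix product, even if complex matrices of any size are allowed.

\paragraph*{Renormalization.} Seen from its corners, $\Gamma_n$ is equivalent to a star with resistances $r_0,r_1,r_2>0$, of sum $\Sigma$. The star-triangle transformation gives the usual recursion (see, e.g., Ref.~\cite{BHHW})
\begin{equation}
r_a'=\frac{\Phi_a(r)}{2\Sigma},\qquad \Phi_0=3r_0\Sigma+r_1r_2\quad\text{and cyclically}.
\end{equation}
Since $\Phi_0-\Phi_1=(r_0-r_1)(3\Sigma-r_2)$, the order of the $r_a$ is preserved, and so are strict inequalities. If $r_0$ is the largest and $r_2$ the smallest, then $r_0\Phi_2-r_2\Phi_0=r_1(r_0^2-r_2^2)>0$. The ratio $r_0/r_2$ therefore decreases strictly at each generation.

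The $\Phi_a$ have no common complex zero other than $r=0$. At such a zero, three distinct $r_a$ would all equal $3\Sigma$, which is absurd. Three equal ones give $\Phi_0=10r_0^2$. Finally, $r_0=r_1\ne r_2$ forces $r_2=-5r_0/3$ and $\Phi_0=-2r_0^2/3$.

It follows that $\Phi$ maps a triple of polynomials with no common factor and of maximal degree $\ell$ to such a triple of maximal degree $2\ell$. Indeed, all three original polynomials would vanish on the zero set of an irreducible common factor of the images, and so would be divisible by it. Moreover their homogeneous parts of degree $\ell$ cannot be sent to zero.

\paragraph*{Absence of a matrix product.} We use the degree-growth argument of arithmetic dynamics \cite{Silverman}. Suppose that $T$ has the form (\ref{MP}). Corner $a$ has the address $(a,\dots,a;a)$, and the commute-time identity \cite{Chandra} gives
\[
T(a\to a')+T(a'\to a)=3^nm_0\,(r_a+r_{a'}).
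\]
For large $n$, each $r_a$ is then a finite combination of terms $n^j\gamma^n$ with $\gamma\neq0$.

Let $k$ be the number of roots of unity in the multiplicative group generated by the $\gamma$'s. The $k$th powers form a free abelian group, with a basis $\omega_1,\dots,\omega_h$. Along $n=kj$, the $r_a$ are Laurent polynomials in $X_i=\omega_i^j$, with coefficients polynomial in $j$. Distinct monomials give linearly independent sequences. A polynomial relation that holds for all large $j$ therefore holds identically in $(j,X)$.

Write the ratios $r_0:r_1:r_2$ as a triple $U(j,X)$ of polynomials with no common factor, of maximal degree $\ell$. The recursion makes $U(j+1,\omega_1X_1,\dots,\omega_hX_h)$ proportional to the $k$th iterate $\Phi^{k}(U)$. Neither triple has a common factor, so their degrees are equal: $\ell=2^k\ell$. Hence $\ell=0$, and $r_0/r_2$ is eventually constant along $n=kj$. This contradicts its strict decrease.

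\end{document}
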